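\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\bar{\mathbb{F}}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\GR}{\mathcal{GR}^{\mathbf{v},\mathrm{loc}}_{V_\F,0}}
\newcommand{\GRs}{\mathcal{GR}^{\mathbf{v},\mathrm{loc},s}_{V_\F,0}}
\newcommand{\G}{\mathcal{G}_{V_\F}}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[A recursion for Kisin varieties]{On the structure of Kisin varieties of rank two:\\ a proof by recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Notations}

Let $K$ be a totally ramified extension of $\mathbb{Q}_p$ of degree $e$, and let
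$V_\F$ be a continuous two-dimensional representation of its absolute Galois group
$G_K$ over a finite field $\F$ of characteristic $p$. Adjoining to $K$ a compatible
system of $p$-power roots of a uniformizer gives a field $K_\infty$. Under Fontaine's
equivalence (\cite{Fo}, \cite[1.2.7]{Ki}), the restriction of $V_\F(-1)$ to
$G_{K_\infty}$ corresponds to a two-dimensional $\F((u))$-vector space $M_\F$ with a
$\phi$-linear endomorphism $\Phi$ whose linearization is bijective. Here
\[\phi\Bigl(\sum a_iu^i\Bigr)=\sum a_iu^{pi}.\]
For an algebraic extension $\F'$ of $\F$ we put $V_{\F'}=V_\F\otimes_\F\F'$ and
$M_{\F'}=M_\F\otimes_{\F((u))}\F'((u))$. If $L\subset M_{\F'}$ is an
$\F'[[u]]$-lattice, then $\Phi(L)$ spans a lattice $\langle\Phi(L)\rangle$. Its
elementary divisors $(a,b)$ with respect to $L$, ordered so that $a\geq b$, will be
called the \emph{type} of $L$. The lattices of type $(a,b)$ form a reduced locally
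closed subscheme $\G(a,b)$ of the affine Grassmannian of $M_\F$.

Fix a family $\bfv=(v_\psi)$ of integers in $\{0,1,2\}$, indexed by the embeddings
$\psi:K\to\bar{\mathbb{Q}}_p$, and put $r_i=\sharp\{\psi\mid v_\psi\geq i\}$. The Kisin
variety $\GR$ is the reduced closed subscheme of lattices whose type satisfies
\begin{equation}\label{type}
b\geq e-r_1,\qquad a+b=2e-r_1-r_2.
\end{equation}
This is a restatement of the condition in \cite[2.4.6]{Ki}, which asks that
$u^eL\subset\langle\Phi(L)\rangle\subset L$ and that the Jordan type $(e-b,e-a)$ of $u$
on $\langle\Phi(L)\rangle/u^eL$ be dominated by $(r_1,r_2)$. For odd $p$ these lattices
correspond to finite flat group schemes over $\mathcal{O}_K$. We allow $p=2$ everywhere
except in Corollary \ref{corD}, and we count the empty scheme as connected.

Kisin proposed a description of the connected components of such varieties in
\cite[2.4.16]{Ki}. When all $v_\psi$ equal $1$, he established it in the present setting
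\cite[2.5]{Ki}, and Gee \cite{Ge} (for trivial $V_\F$) and Imai \cite{Im} treated larger
residue fields. For arbitrary $\bfv$ the structure of $\GR$ was found by Hellmann
\cite{H1}. The purpose of this note is to give a short proof of his main results,
\cite[Theorems 1.1--1.3, Corollary 1.4]{H1}, which we now state.

\begin{theo}[Hellmann]\label{theoA}
Suppose that $(M_{\F'},\Phi)$ is simple for every finite extension $\F'$ of $\F$.\\
(i) If $\G(a,b)$ is non-empty, then over a finite extension of $\F$ it is an affine
space of dimension $\lfloor\frac{a-b}{p+1}\rfloor$.\\
(ii) If $\GR$ is non-empty, then over a finite extension of $\F$ it is a Schubert
variety in the affine Grassmannian. In particular it is geometrically connected and
irreducible. Its dimension is $\lfloor\frac{r_1-r_2}{p+1}\rfloor$ or
$\lfloor\frac{r_1-r_2}{p+1}\rfloor-1$.
\end{theo}

Let $\mathcal{S}(\bfv)$ be the set of isomorphism classes of one-dimensional
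$\phi$-modules $M'$ over $\Fb((u))$ containing a lattice $L_{[M']}$ with
$\langle\Phi(L_{[M']})\rangle=u^{e-r_1}L_{[M']}$. For $[M']\in\mathcal{S}(\bfv)$ let
$X^\bfv_{[M']}\subset\GR\otimes_\F\Fb$ be the locus of lattices having a $\Phi$-stable
submodule isomorphic to $L_{[M']}$. Lattices in one of these loci are called
\emph{$\bfv$-ordinary}, and the remaining ones form the locus $X^\bfv_0$.

\begin{theo}[Hellmann]\label{theoB}
Suppose that $(M_{\F'},\Phi)$ is reducible for some finite extension $\F'$ of $\F$.\\
(i) The loci $X^\bfv_0$ and $X^\bfv_{[M']}$ are open and closed in $\GR\otimes_\F\Fb$.\\
(ii) $X^\bfv_0$ is connected.\\
(iii) Each $X^\bfv_{[M']}$ is empty, a point, or isomorphic to $\mathbb{P}^1_{\Fb}$.\\
(iv) At most two of the $X^\bfv_{[M']}$ are non-empty.
\end{theo}

\begin{theo}[Hellmann]\label{theoC}
Unless $(M_{\Fb},\Phi)$ is a direct sum of two isomorphic one-dimensional
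$\phi$-modules, every irreducible component of $X^\bfv_0$ is a Schubert variety, and
hence normal.
\end{theo}

These results yield Hellmann's modified form of Kisin's conjecture. Write $\GRs$ for the
locus of those $L$ whose largest submodule $L_1$ with
$\langle\Phi(L_1)\rangle=u^{e-r_1}L_1$ has rank $s$.

\begin{cor}[Hellmann]\label{corD}
Let $p\neq2$. Suppose that $V_\F$ has a finite flat model after a finite extension of
scalars, and that $\End_{\F'[G_K]}(V_{\F'})$ is a simple algebra for every finite
extension $\F'$ of $\F$. Then each $\GRs$ is geometrically connected. If it is
non-empty, the following holds.\\
(i) For $s=1$ it is a point if $\End_{\F'[G_K]}(V_{\F'})=\F'$ for all $\F'$, and it
becomes a projective line over $\F'$ if $\End_{\F'[G_K]}(V_{\F'})=M_2(\F')$.\\
(ii) For $s=2$ it is a point.
\end{cor}

The proof in \cite{H1} puts $\Phi$ into one of four normal forms, the first of which
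comes from Caruso's classification of simple $\phi$-modules \cite{Ca}. For each form it
computes the action of $\Phi$ on the Bruhat-Tits building and lists the lattices
satisfying \eqref{type}. In the three reducible cases it then joins them by chains of
projective lines, as in \cite{Ki}, \cite{Ge} and \cite{Im}. Pappas and Rapoport
\cite[\S6]{PR2} interpret this picture by means of a fixed point in the building. In the
absolutely simple case, connectedness was later extended to all residue fields by
Hellmann \cite{H2}, and reproved and generalized by Chen and Nie \cite{CN} with a
semi-module stratification. Both of these proofs also start from \cite{Ca}.

We use no normal forms, no building and no chains of lines. After a twist, the Kisin
variety consists of the $\Phi$-stable sublattices of a fixed colength $n$ in a single
stable lattice $P$. If $\Phi$ is divisible by $u^n$ on $P$, then every sublattice of
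colength $n$ is stable and we have a Schubert variety. If not, we can lower $n$ by one,
replacing $P$ by the sublattices attached to the eigenlines of the leading term of
$\Phi$ (Proposition \ref{rec}). All three theorems come from this recursion. In the
absolutely simple case there is always exactly one eigenline, so we end at one Schubert
variety. In the situation of Theorem \ref{theoC} there are at most two, so we end at
finitely many. On the non-ordinary locus the branches at each step have a common point,
so their union is connected. The recursion makes the explicit lists of lattices and
components in the body of \cite{H1} unnecessary, and we do not rederive them.

Several ingredients are old. The largest stable lattice goes back to Raynaud's maximal
model \cite[2.2.3]{Ra} and to \cite{Fo}; see also \cite[3.2.6]{CL}. The estimate that
bounds it is the one in \cite[2.1.7]{Ki}. Our lattices $N$ and $N_0$ are the analogues
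of Colmez's $D^+$ and $D^{++}$ \cite{Co}. Lemma \ref{lift} is the usual successive
approximation, the twist is also used in \cite{CN}, and the description of ordinary
lattices by invariant lines follows \cite[2.5]{Ki} and \cite{H1}. Induction over
invariant hyperplanes is familiar from the study of Springer fibers \cite{Sp}.

\section{Stable lattices and their leading terms}

We write $R=\Fb[[u]]$ and $M=M_{\Fb}$, and $v_u$ for the $u$-adic valuation. A lattice
will be an $R$-lattice in $M$, and all subschemes of the affine Grassmannian are given
the reduced structure. Since $\F$ is perfect, this is compatible with extension of
scalars. Every lattice, and every isomorphism of varieties over $\Fb$, is defined over a
finite extension of $\F$. Hence it is enough to prove the three theorems over $\Fb$.

For a lattice $P$ and $n\geq0$ put
\[S(P,n)=\{L\subset P\mid \dim_{\Fb}P/L=n\}.\]
This is the Schubert variety of the coweight $(n,0)$ with respect to $P$. It is
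projective and irreducible of dimension $n$, and it is normal (\cite{Fa},
\cite[Theorem 0.3]{PR1}). Let $x,y$ be a basis of $P$. A lattice $L\in S(P,n)$ not
contained in $\langle ux,y\rangle$ contains a vector $x+qy$, so
\begin{equation}\label{chart}
\{L\in S(P,n)\mid L\not\subset\langle ux,y\rangle\}
=\{\langle x+qy,u^ny\rangle\mid q\in R/u^nR\}\cong\mathbb{A}^n_{\Fb}.
\end{equation}
This is an isomorphism of varieties: modulo $u^nP$ these lattices are the graphs of the
$R$-linear maps $(R/u^nR)x\to(R/u^nR)y$, and they form a linear subspace of a standard
affine chart in the Grassmannian of $P/u^nP$.

Call a lattice $L$ \emph{stable} if $\Phi(L)\subset L$. Put $d(L)=v_u(\det A)$, where
$A$ is the matrix of $\Phi$ in a basis of $L$. A change of basis $g$ turns $A$ into
$g^{-1}A\phi(g)$, and therefore
\begin{equation}\label{det}
d(L)=d(P)+(p-1)n\qquad\text{for}\ L\in S(P,n).
\end{equation}

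Replacing $\Phi$ by $u^{-t}\Phi$ lowers both entries of every type by $t$. It affects
neither the hypotheses of the theorems nor the endomorphisms of $(M_{\F'},\Phi)$.
\emph{From now on we make this replacement with $t=e-r_1$.} With $r=r_1-r_2$, condition
\eqref{type} then identifies $\GR\otimes_\F\Fb$ with
\[X=\{L\mid L\ \text{is stable and}\ d(L)=r\}.\]
If we take instead $t=b$ and $r=a-b$, then $\G(a,b)\otimes_\F\Fb$ becomes
\[X^\circ=\{L\in X\mid\Phi(L)\not\subset uL\}.\]
So we study $X$ and $X^\circ$ for arbitrary $\Phi$ and arbitrary $r\geq0$.

\begin{lem}\label{max}
There is a stable lattice $N$ which contains all stable lattices.
\end{lem}
\begin{proof}
Identify $M$ with $\Fb((u))^2$, so that $\Phi(x)=A\phi(x)$, and let $v_u(x)$ be the
least valuation of a coordinate of $x$. Choose $C\geq0$ such that $u^CA$ and $u^CA^{-1}$
have entries in $R$. Then $u^CR^2$ is stable. If $L$ is any stable lattice and $x\in L$
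has minimal valuation, then
\[p\,v_u(x)=v_u(A^{-1}\Phi(x))\geq v_u(x)-C,\]
whence $L\subset u^{-C}R^2$. Thus the sum of all stable lattices is a stable lattice.
\end{proof}

For a stable lattice $P$ let $X(P,n)\subset S(P,n)$ be the closed subvariety of stable
lattices. We may assume that $X$ is non-empty. Then Lemma \ref{max} and \eqref{det} give
\begin{equation}\label{XN}
X=X(N,\nu),\qquad\text{where}\quad \nu=\frac{r-d(N)}{p-1}\in\mathbb{Z}_{\geq0}.
\end{equation}

Note that $\Phi$ is $\Fb$-linear, so that it makes sense to speak of its eigenvectors.

\begin{lem}\label{lift}
Let $P$ be a free $R$-module of finite rank, $\Psi:P\to P$ a $\phi$-linear map and
$c\in\Fb^\times$. Reduction modulo $u$ is an isomorphism
\[\ker(\Psi-c\mid P)\longrightarrow\ker(\Psi-c\mid P/uP).\]
The same holds with a finite field in place of $\Fb$.
\end{lem}
\begin{proof}
As $\Psi^i(uP)\subset u^{p^i}P$, the series $\sum_{i\geq0}c^{-i-1}\Psi^i$ converges on
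$uP$ to an inverse of $c-\Psi$. Now apply the snake lemma to
$0\to uP\to P\to P/uP\to0$.
\end{proof}

\begin{defn}
For any lattice $P$, let $m(P)$ be the largest integer $m$ with $\Phi(P)\subset u^mP$.
The \emph{leading term} of $\Phi$ at $P$ is the non-zero endomorphism $T_P$ of the plane
$P/uP$ induced by $u^{-m(P)}\Phi$. An \emph{eigenline} is a line $\ell\subset P/uP$ with
$T_P(\ell)\subset\ell$. We denote its preimage in $P$ by $P_\ell$.
\end{defn}

There is always an eigenline. There is exactly one if $T_P$ is nilpotent, and there are
at most two unless $T_P$ is a scalar. The lattice $P_\ell$ is preserved by
$u^{-m(P)}\Phi$, so it is stable whenever $P$ is.

\begin{prop}\label{rec}
Let $P$ be a stable lattice and $n\geq0$.\\
(i) If $n\leq m(P)$, then $X(P,n)=S(P,n)$.\\
(ii) If $n>m(P)$, then
\[X(P,n)=\bigcup_\ell X(P_\ell,n-1),\]
where $\ell$ runs through the eigenlines of $T_P$.
\end{prop}
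\begin{proof}
(i) Every $L\in S(P,n)$ satisfies $\Phi(L)\subset\Phi(P)\subset u^nP\subset L$.

(ii) We must show that each $L\in X(P,n)$ lies in some $P_\ell$. This is clear if
$L\subset uP$. Otherwise, since $L\neq P$, the image of $L$ in $P/uP$ is a line, spanned
by the class $\bar x$ of some $x\in L$. Stability of $L$ gives
\[x\wedge\Phi(x)\in\textstyle\bigwedge^2L=u^n\bigwedge^2P.\]
Dividing by $u^{m(P)}$ and reducing modulo $u$, we get $\bar x\wedge T_P(\bar x)=0$. So
the image of $L$ is an eigenline.
\end{proof}

\section{The absolutely simple case}

Throughout this section $(M_{\F'},\Phi)$ is simple for every finite extension $\F'$ of
$\F$.

\begin{lem}\label{nilp}
The leading term $T_P$ is nilpotent for every lattice $P$.
\end{lem}
\begin{proof}
Suppose that $T_P$ has an eigenvalue $c\neq0$, and choose a finite extension $\F'$ of
$\F$ over which $P$ and $c$ are defined. By Lemma \ref{lift}, the map $u^{-m(P)}\Phi$
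has an eigenvector in $M_{\F'}$. This vector spans a $\Phi$-stable line, contrary to our
hypothesis.
\end{proof}

\begin{prop}\label{simple}
There are a lattice $P$ and an integer $n\geq0$ such that $X=S(P,n)$, and such that
$\delta=m(P)-n$ satisfies
\[0\leq\delta\leq p,\qquad 0\leq r-(p+1)n\leq p+\delta.\]
\end{prop}
\begin{proof}
By Lemma \ref{nilp}, the union in Proposition \ref{rec} (ii) always has a single term.
Starting from \eqref{XN}, we apply it until we are in case (i). This gives $X=S(P,n)$
with $\delta\geq0$.

Put $\Psi=u^{-m(P)}\Phi$ and choose $x\in P$ with $T_P(\bar x)\neq0$. Since $T_P$ is
nilpotent, $x$ and $y=\Psi(x)$ form a basis of $P$. Write $\Psi(y)=fx+gy$ and
$h=v_u(f)\geq0$. Then $d(P)=2m(P)+h$, so by \eqref{det}
\[r-(p+1)n=2\delta+h.\]
It therefore suffices to show that $\delta+h\leq p$. On the lattice
$Q=\langle x,u^{-1}y\rangle$ the map $\Psi$ has the matrix
\[\begin{pmatrix}0&u^{-p}f\\ u&u^{1-p}g\end{pmatrix}.\]
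As $T_Q$ has trace zero, both of its diagonal entries vanish. So the least valuation in
this matrix is attained off the diagonal, which means that
\[m(Q)=m(P)+\min\{1,h-p\}.\]
If $m(Q)\geq n+1$, then $S(Q,n+1)\subset X$ by Proposition \ref{rec} (i) and
\eqref{det}. This is impossible because $\dim X=n$. Hence
$\delta+\min\{1,h-p\}\leq0$, and since $\delta\geq0$ this forces $\delta+h\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
(ii) By Proposition \ref{simple}, $X=S(P,n)$ is a Schubert variety and
$0\leq r-(p+1)n\leq2p$. So its dimension $n$ is $\lfloor\frac{r}{p+1}\rfloor$ or
$\lfloor\frac{r}{p+1}\rfloor-1$.

(i) Every $L\in X$ contains $u^nP$. If $\delta>0$, it follows that
$\Phi(L)\subset u^{n+1}P\subset uL$, and $X^\circ$ is empty. Thus we may assume
$\delta=0$, and then Proposition \ref{simple} gives $n=\lfloor\frac{r}{p+1}\rfloor$.

Let $\ell=\ker T_P$ and $L\in X$. If $L\subset P_\ell$, then again
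$\Phi(L)\subset u^{n+1}P\subset uL$. If $L$ contains a vector $z\notin P_\ell$, then $z$
and $u^{-n}\Phi(z)$ form a basis of $P$. The vectors $z,\Phi(z)\in L$ then span a
sublattice of colength $n$ in $P$, so they form a basis of $L$, and $\Phi(z)\notin uL$.
Hence
\[X^\circ=\{L\in S(P,n)\mid L\not\subset P_\ell\},\]
which is isomorphic to $\mathbb{A}^n_{\Fb}$ by \eqref{chart}.
\end{proof}

\section{The reducible case}

The three propositions of this section need no hypothesis on $M$. By Lemma \ref{lift},
a lattice $L_1$ of rank one with $\langle\Phi(L_1)\rangle=L_1$ has a generator $x$ with
$\Phi(x)=cx$, where $c\in\Fb^\times$ is the scalar by which $\Phi$ acts on $L_1/uL_1$.
In view of our twist, this identifies $\mathcal{S}(\bfv)$ with $\Fb^\times$. The loci
$X^\bfv_{[M']}$ become
\[X_c=\{L\in X\mid L\cap E_c\neq0\},\qquad E_c=\ker(\Phi-c\mid M),\qquad c\in\Fb^\times,\]
and we write $X_0$ for $X^\bfv_0$. For $x\in E_c$ the lattice $N+Rx$ is stable, so
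$E_c\subset N$. Lemma \ref{lift} now shows that
\begin{equation}\label{Ec}
E_c\xrightarrow{\ \sim\ }\ker(\Phi-c\mid N/uN),
\end{equation}
and that for every stable lattice $L$
\begin{equation}\label{crit}
L\cap E_c\neq0\iff\det(\Phi-c\mid L/uL)=0.
\end{equation}

\begin{prop}\label{open}
At most two of the $X_c$ with $c\in\Fb^\times$ are non-empty. They are open and closed
in $X$, and so is $X_0$.
\end{prop}
\begin{proof}
The first claim follows from \eqref{Ec}, as $N/uN$ has dimension two. When $L$ varies in
$X$, the spaces $uL/u^{\nu+1}N\subset L/u^{\nu+1}N$ form $\Phi$-invariant subbundles of
the trivial bundle with fiber $N/u^{\nu+1}N$. Hence $\det(\Phi-c\mid L/uL)$ is a regular
function on $X$. It is locally constant because $X$ is reduced and projective, and its
zero set is $X_c$ by \eqref{crit}. Finally, $X_0$ is the complement of at most two such
sets.
\end{proof}

\begin{prop}\label{ord}
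Let $c\in\Fb^\times$ with $E_c\neq0$. If $\dim E_c=2$ and $\nu>0$, then
$X_c\cong\mathbb{P}^1_{\Fb}$. Otherwise $X_c$ is a point.
\end{prop}
\begin{proof}
Let $0\neq x\in E_c$. By \eqref{Ec} we have $x\notin uN$, so $N/Rx$ is free of rank one.
Therefore $Rx+u^\nu N$ is the only member of $S(N,\nu)$ which contains $x$, and it is
stable. Thus $X_c$ is the image of the map
\[\mathbb{P}(E_c)\longrightarrow S(N,\nu),\qquad [x]\longmapsto Rx+u^\nu N.\]
The image is a point if $\dim E_c=1$ or $\nu=0$. In the remaining case, any basis $x,y$
of $E_c$ is a basis of $N$. Over the corresponding chart \eqref{chart}, our map is the
linear inclusion $\Fb\subset R/u^\nu R$. These charts cover $X_c$, so the map is an
isomorphism onto $X_c$.
\end{proof}

\begin{prop}\label{conn}
The scheme $X_0$ is connected.
\end{prop}
\begin{proof}
Consider the stable lattice
\[N_0=\{x\in N\mid\Phi^2(x)\in uN\}.\]
If $L$ is stable and $\Phi$ is nilpotent on $L/uL$, then $\Phi^2(L)\subset uL\subset uN$,
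and so $L\subset N_0$. Conversely, \eqref{Ec} shows that $N_0\cap E_c=0$ for all
$c\in\Fb^\times$. By \eqref{crit}, $\Phi$ is therefore nilpotent on $L/uL$ for every
stable $L\subset N_0$. It follows that $X_0=\{L\in X\mid L\subset N_0\}$. This is either
empty or equal to $X(N_0,\nu-\dim N/N_0)$.

We show by induction on $n\geq0$ that \emph{$X(P,n)$ is non-empty and connected for
every stable lattice $P\subset N_0$.} If $n\leq m(P)$, it is a Schubert variety. If
$n>m(P)$, then by Proposition \ref{rec} it is the union of the sets $X(P_\ell,n-1)$,
which are non-empty and connected by induction. So we are done if there is only one
eigenline. If there are several, then $T_P$ is not nilpotent. Since $\Phi$ is nilpotent
on $P/uP$, this forces $m(P)\geq1$, and hence $n\geq2$. But then all the sets
$X(P_\ell,n-1)$ contain $X(uP,n-2)$, which is non-empty by induction. Their union is
therefore connected.
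\end{proof}

Propositions \ref{open}, \ref{ord} and \ref{conn} together prove Theorem \ref{theoB}.

\begin{proof}[Proof of Corollary \ref{corD}]
After our twist, $s$ is the rank of the largest submodule $L_1\subset L$ with
$\langle\Phi(L_1)\rangle=L_1$. If $r=0$, then $\nu=0$, so that $X=\{N\}$ and $s=2$. Let
$r>0$. Then \eqref{det} excludes $s=2$. The locus $s=0$ is the connected scheme $X_0$,
and the locus $s=1$ is the union of the $X_c$ with $c\in\Fb^\times$.

By \cite[Theorem 3.4.3]{Br}, restriction to $G_{K_\infty}$ is fully faithful on the
representations of $G_K$ which have a finite flat model. Hence
\[\End_{\F'[G_K]}(V_{\F'})=\End(M_{\F'},\Phi)\]
for every sufficiently large finite field $\F'$. By Lemma \ref{lift} we may also assume
that the non-zero $E_c$ are defined over $\F'$. If there were two of them, then
$M_{\F'}$ would be a direct sum of two non-isomorphic lines, and its endomorphism algebra
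$\F'\times\F'$ would not be simple. So the locus $s=1$, if non-empty, is a single $X_c$.

If $\dim E_c=2$, then the endomorphism algebra is $M_2(\F')$, and $\nu>0$ because
$d(N)=0<r$. Conversely, if $\End_{\F'[G_K]}(V_{\F'})=M_2(\F')$ for some $\F'$, then
$G_K$ acts by scalars. In that case $M$ is a sum of two isomorphic lines, and so
$\dim E_c=2$. The corollary now follows from Proposition \ref{ord}, since
$\mathbb{P}^1$ has no non-trivial forms over a finite field.
\end{proof}

\section{The irreducible components of $X^\bfv_0$}

It remains to apply the recursion under the hypothesis of Theorem \ref{theoC}.

\begin{prop}\label{finite}
Suppose that $M$ is not a direct sum of two isomorphic one-dimensional $\phi$-modules.
Then for every stable lattice $P$ and every $n\geq0$, the variety $X(P,n)$ is a union of
at most $2^n$ Schubert varieties.
\end{prop}
\begin{proof}
Suppose that $T_Q$ is a scalar $c$ for some lattice $Q$. Then $c\neq0$, and Lemma
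\ref{lift} provides a basis $x,y$ of $Q$ with $\Phi(x)=cu^{m(Q)}x$ and
$\Phi(y)=cu^{m(Q)}y$. This contradicts the hypothesis. So every leading term has at most
two eigenlines, and the claim follows from Proposition \ref{rec} by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
By \eqref{XN} and Proposition \ref{finite}, $X$ is a finite union of Schubert varieties.
These are closed and irreducible, so every irreducible component of $X$ is one of them.
By Proposition \ref{open}, the irreducible components of $X_0$ are among those of $X$.
\end{proof}

\end{document}
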